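\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Multivariate Trace Inequalities and Reversible Recovery]{Multivariate Trace Inequalities\\ and Reversible Recovery}
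\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quantum channel which nearly preserves relative entropy can be undone by a unitary, using a catalyst that is returned nearly unchanged and uncorrelated. If the entropy loss is at most $\eta$, the error is $O(\sqrt{\log\log(1/\eta)}/\log(1/\eta))$ in every dimension, and this is optimal up to the factor $\sqrt{\log\log(1/\eta)}$. This gives a dimension-independent structure theorem for approximate quantum Markov chains. The main tool turns integral averages of operator products into local unitaries. It also shows that a quantum protocol with information cost $I$ can be simulated to constant error with $2^{O(I+1)}$ qubits, however many messages it has.
\end{abstract}
\maketitle

\section{Introduction}

Multivariate trace inequalities~\cite{SBT,HKT} owe much of their interest to one question: what remains true when the monotonicity of relative entropy, or strong subadditivity, is nearly saturated? Exact saturation is completely understood~\cite{KI,HJPW,MP}, and the answer can be summarized as follows.
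\begin{equation}
\parbox{10.5cm}{\em A channel that preserves the relative entropy of two states does nothing to them but exchange ancillary states within the blocks of a direct sum, and these ancillary states are the same for both inputs.}\tag{$\star$}
\end{equation}

Strong subadditivity shows what this means in practice (notation is collected in Section~\ref{sec:pre}). If the conditional mutual information $I(A:C|B)$ vanishes, then $B=\bigoplus_jB_j'\otimes B_j''$ and
\begin{align}\label{eq:hjpw}
\rho_{ABC}=\bigoplus_jp_j\,\rho_{AB_j'}\otimes\rho_{B_j''C}\,.
\end{align}
To rebuild $\rho_{ABC}$ from $\rho_{AB}$ one replaces $\rho_{B_j''}$ by $\rho_{B_j''C}$, controlled on $j$. With an embezzling state~\cite{vDH}, a unitary can replace any fixed state by any other. Hence, to any accuracy, there are a state $\omega_E$ and a unitary $U$ on $BCE$ with
\begin{align}\label{eq:rev}
U\bigl(\rho_{AB}\otimes|0\rangle\langle0|_C\otimes\omega_E\bigr)U^\dag\approx\rho_{ABC}\otimes\omega_E
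\end{align}
(see~\cite[Sec.~1.2]{AHJNT}). We call this \emph{reversible recovery}. Its content is that $U$ does not act on $A$ and that nothing is discarded.

When $I(A:C|B)$ is merely small, the state can be far from every state of the form~\eqref{eq:hjpw}~\cite{ILW,CSW}, and the argument above breaks down. The established substitute, due to Fawzi and Renner~\cite{FR} and refined in~\cite{Wilde,JRSWW,SBT,Yang}, is a channel $\mathcal{R}$ from $B$ to $BC$ with
\begin{align}\label{eq:fr}
I(A:C|B)\ge-2\log F\bigl(\rho_{ABC},\mathcal{R}(\rho_{AB})\bigr).
\end{align}
A channel leaves an environment behind, and~\eqref{eq:fr} does not prevent it from being strongly correlated with the recovered state. Hiai, K\"onig and Tomamichel~\cite{HKT} strengthened the trace inequalities behind~\eqref{eq:fr} by averaging singular values instead of norms, and asked whether more can be said about recovery. Here we average the operators themselves.

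Our first main result, Theorem~\ref{th:main} in Section~\ref{sec:rec}, shows that reversible recovery is stable for every channel, independently of all dimensions. For strong subadditivity it states that $I(A:C|B)\le\eta$ implies~\eqref{eq:rev} with an error of order
\begin{align}
r(\eta):=\frac{\sqrt{\log\log(1/\eta)}}{\log(1/\eta)}\,,
\end{align}
where $U$ and $\omega$ depend only on $\rho_{BC}$ and $\eta$. Our second main result, Theorem~\ref{th:lower} in Section~\ref{sec:opt}, shows that an error of order $1/\log(1/\eta)$ is unavoidable. Reversible recovery therefore obeys a logarithmic law, whereas~\eqref{eq:fr} gives a power law. We do not close the remaining factor $\sqrt{\log\log(1/\eta)}$.

The tool is Theorem~\ref{th:round} in Section~\ref{sec:avg}. It builds on the operator space Grothendieck inequality~\cite{PS,HM}, on its proof by embezzlement~\cite{RV}, and on its use for state conversion in~\cite{CJPP}. That inequality loses a constant factor, so it cannot give a fidelity close to one. The new step is a nonlinear rounding whose loss tends to zero.

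Section~\ref{sec:app} treats products of arbitrarily many operators and applies them to communication. A protocol with small information cost needs no communication at all. For one message this is state redistribution at zero cost, which was known for exact Markov chains; the general one-shot bounds~\cite{BCT,AHJNT} contain an additive term of order $\log(1/\eps)$ for error $\eps$. We also obtain a quantum version of Braverman's round-independent compression theorem~\cite{Bra}. A bound of that type was derived in~\cite{BGKMT} for Boolean functions, using generalized discrepancy.

\section{Preliminaries}\label{sec:pre}

\subsection*{States and operators}
Hilbert spaces are finite-dimensional, except for the Fock space below. Logarithms are natural, the constants in $O(\cdot)$ are absolute, and $[n]:=\{1,\dots,n\}$. Complex powers of positive semi-definite operators are defined with $0^z=0$. We write $S(\rho)=-\tr\rho\log\rho$, $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$ and $I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC)$.

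The fidelity $F(\alpha,\beta)=\|\sqrt\alpha\sqrt\beta\|_1$ of two states is at least the overlap of any two purifications. The purified distance $P=\sqrt{1-F^2}$ is a metric that contracts under channels. H\"older's inequality gives $F^2\le\tr\sqrt\alpha\sqrt\beta$, and so
\begin{align}\label{eq:hell}
\|\sqrt\alpha-\sqrt\beta\|_2\le\sqrt2\,P(\alpha,\beta).
\end{align}
We use the Cauchy--Schwarz inequality
\begin{align}\label{eq:cs}
\Bigl\|\sum_ax_a\otimes y_a\Bigr\|^2\le\Bigl\|\sum_ax_ax_a^\dag\Bigr\|\,\Bigl\|\sum_ay_a^\dag y_a\Bigr\|,
\end{align}
as well as its adjoint and integral forms.

\subsection*{Harmonic functions on the strip}
Let $\Sigma:=\{z\in\bC:0\le\re z\le1\}$ and, for $\theta\in(0,1)$,
\begin{align}
p_\theta(t):=\frac{\sin\pi\theta}{2(\cosh\pi t-\cos\pi\theta)}\,.
\end{align}
A bounded continuous function $h$ on $\Sigma$ that is harmonic in the interior satisfies~\cite{Widder}
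\begin{align}\label{eq:poisson}
h(\theta)=\int_\bR p_\theta(t)h(\ci t)\,\di t+\int_\bR p_{1-\theta}(t)h(1+\ci t)\,\di t\,.
\end{align}
The proofs of~\eqref{eq:fr} by interpolation use the second integral. We need the first. Its relation to entropy loss was made explicit by Yang~\cite{Yang}.

\begin{lemma}\label{lm:julia}
Let $h\ge0$ be as above, with $h(0)=0$ and with derivative $h'(0)$ along the positive real axis. For $0<\theta\le\frac12$,
\begin{align}
\int_\bR p_\theta(t)h(\ci t)\,\di t\le h(\theta)\le2\theta\,h'(0).
\end{align}
\end{lemma}

\begin{proof}
The first inequality is immediate from~\eqref{eq:poisson}. Divide~\eqref{eq:poisson} by $\sin\pi\theta$ and let $\theta\searrow0$. Fatou's lemma gives
\begin{align*}
\frac{h'(0)}\pi\ge\int_\bR\frac{h(\ci t)\,\di t}{2(\cosh\pi t-1)}+\int_\bR\frac{h(1+\ci t)\,\di t}{2(\cosh\pi t+1)}\,.
\end{align*}
For $\theta\le\frac12$, each kernel in~\eqref{eq:poisson} is at most $2\sin\pi\theta\le2\pi\theta$ times the corresponding kernel here.
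\end{proof}

\subsection*{Semicircular variables}
Let $\mu$ be the semicircle law on $[-2,2]$. The polynomials $u_0=1$, $u_1(s)=s$, $u_{m+1}(s)=su_m(s)-u_{m-1}(s)$ form an orthonormal basis of $L^2(\mu)$, and $u_m(2\cos\vartheta)=\sin((m+1)\vartheta)/\sin\vartheta$. We write $\hat f_m:=\int fu_m\,\di\mu$.

The full Fock space over a finite alphabet has an orthonormal basis $e_{b_1\dots b_m}$ indexed by words, including the empty word $\emptyset$. Let $l_b$ be the isometry that prepends the letter $b$, and let $s_b:=l_b+l_b^\dag$. The following is Voiculescu's asymptotic freeness for Wigner matrices~\cite[Thm.~5.4.2]{AGZ}.

\begin{lemma}\label{lm:free}
Let $S_b$ be independent real symmetric $n\times n$ matrices whose entries on and above the diagonal are independent and uniform on $\{\pm n^{-1/2}\}$. For every word, as $n\to\infty$,
\begin{align*}
\mathbb{E}\,\tfrac1n\tr(S_{b_1}\cdots S_{b_m})\longrightarrow\langle e_\emptyset,s_{b_1}\cdots s_{b_m}e_\emptyset\rangle.
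\end{align*}
\end{lemma}

\section{Local unitaries from integral averages}\label{sec:avg}

Let $\nu_0,\nu_1$ be finite complex measures on a measurable space $\Xi$, and let $x:\Xi\to\cL(\cX_0,\cX_1)$ be bounded and measurable, with
\begin{align}\label{eq:xcond}
\int_\Xi xx^\dag\,\di|\nu_0|\le1,\qquad\int_\Xi x^\dag x\,\di|\nu_1|\le1.
\end{align}
We assume that a linear functional of $x$ vanishes $|\nu_0|$-a.e.\ if and only if it vanishes $|\nu_1|$-a.e. A \emph{partner} of $x$ is a bounded measurable function $y:\Xi\to\cL(\cY_0,\cY_1)$, with arbitrary spaces $\cY_0,\cY_1$, such that
\begin{gather}
\int_\Xi y^\dag y\,\di|\nu_0|\le1,\qquad\int_\Xi yy^\dag\,\di|\nu_1|\le1,\label{eq:ycond}\\
\int_\Xi x\otimes y\,\di\nu_0=\int_\Xi x\otimes y\,\di\nu_1=:w\,.\label{eq:same}
\end{gather}
Put $\cX:=\cX_0\oplus\cX_1$ and $\cY:=\cY_0\oplus\cY_1$, and extend all operators by zero. By~\eqref{eq:cs} we have $\|w\|\le1$. Hence $T:=w+w^\dag$ is a self-adjoint contraction on $\cX\otimes\cY$.

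\begin{theorem}\label{th:round}
With $x$, $\nu_0$ and $\nu_1$ as above, let $f:\bR\to[-1,1]$ have finitely many discontinuities and let $\eps>0$. There are a unit vector $\Omega\in E\otimes E'$ and a self-adjoint contraction $V$ on $\cX\otimes E$ with the following property. For every partner $y$ there is a self-adjoint contraction $W$ on $\cY\otimes E'$ such that
\begin{align}\label{eq:round}
\Bigl\|\langle\Omega|V\otimes W|\Omega\rangle-\sum_{m\ge0}\hat f_m^{\,2}\,T^m\Bigr\|\le\eps\,.
\end{align}
If $f$ takes only the values $\pm1$, then $V$ and $W$ are unitary.
\end{theorem}

We first merge the two integrals into one weighted sum. This device is due to Pisier and Shlyakhtenko~\cite{PS}; we need a version in which the weights do not depend on $y$.

\begin{lemma}\label{lm:balance}
There are finitely many operators $x_a$ and numbers $t_a>0$, depending only on $x,\nu_0,\nu_1$, such that for every partner we can write $w=\sum_ax_a\otimes y_a$ with
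\begin{align*}
\sum_ax_ax_a^\dag\le1,\quad\sum_at_ax_a^\dag x_a\le1,\quad\sum_ay_a^\dag y_a\le1,\quad\sum_at_a^{-1}y_ay_a^\dag\le1.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathscr{S}$ be the smallest linear space that contains $x$ almost everywhere. By assumption it is the same for both measures. The forms $\int\overline{\varphi(x)}\varphi'(x)\,\di|\nu_j|$, $j=0,1$, are inner products on the dual of $\mathscr{S}$. Choose a basis $(\varphi_a)$ that is orthonormal for the first and orthogonal for the second, with squared norms $t_a$. Let $(x_a)$ be the dual basis. Inserting $x=\sum_a\varphi_a(x)x_a$ into~\eqref{eq:xcond} gives the first two inequalities. By~\eqref{eq:same}, $w=\sum_ax_a\otimes y_a$ with
\begin{align*}
y_a=\int_\Xi\varphi_a(x)\,y\,\di\nu_0=\int_\Xi\varphi_a(x)\,y\,\di\nu_1\,.
\end{align*}
Bessel's inequality, applied to the first expression, gives $\sum_a\|y_av\|^2\le\int\|yv\|^2\di|\nu_0|$ for every vector $v$. Applied to the second, it gives $\sum_at_a^{-1}\|y_a^\dag v\|^2\le\int\|y^\dag v\|^2\di|\nu_1|$. Now use~\eqref{eq:ycond}.
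\end{proof}

\subsection*{Proof of Theorem~\ref{th:round}}
All limits below are uniform in the partner, and no object associated with $\cX$ depends on it.

\emph{Step 1: removing the weights.} We use the construction of Regev and Vidick~\cite{RV}. For $i,j\in[N]$, let $\lambda^a_{ij}$ be the length of $(i-1,i]\cap((j-1)t_a,jt_a]$. Then $\sum_j\lambda^a_{ij}\le1$ and $\sum_i\lambda^a_{ij}\le t_a$. Define
\begin{align*}
\tilde x_{aij}:=\sqrt{\lambda^a_{ij}}\;x_a\otimes|i\rangle\langle j|,\qquad\tilde y_{aij}:=\sqrt{\lambda^a_{ij}/t_a}\;y_a\otimes|i\rangle\langle j|.
\end{align*}
By Lemma~\ref{lm:balance}, the four sums $\sum\tilde x\tilde x^\dag$, $\sum\tilde x^\dag\tilde x$, $\sum\tilde y^\dag\tilde y$ and $\sum\tilde y\tilde y^\dag$ are at most $1$. Moreover,
\begin{align*}
\tilde w:=\sum\tilde x\otimes\tilde y=\sum_ax_a\otimes y_a\otimes\Lambda_a,\qquad\Lambda_a:=t_a^{-1/2}\sum_{i,j}\lambda^a_{ij}|ii\rangle\langle jj|.
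\end{align*}
By~\eqref{eq:cs}, $\tilde w$ and each $\Lambda_a$ are contractions. Let $\Omega_N:=H_N^{-1/2}\sum_{j\le N}j^{-1/2}|jj\rangle$, where $H_N=\sum_{j\le N}1/j$. Then
\begin{align*}
\langle\Omega_N|\Lambda_a|\Omega_N\rangle=\frac1{H_N}\int_0^{N\min\{1,t_a\}}\frac{\di s}{\sqrt{t_a\lceil s\rceil\lceil s/t_a\rceil}}\longrightarrow1\qquad(N\to\infty),
\end{align*}
since the integrand is bounded and asymptotic to $1/s$. Thus $\Lambda_a\Omega_N-\Omega_N$ and $\Lambda_a^\dag\Omega_N-\Omega_N$ tend to zero. Put $\tilde T:=\tilde w+\tilde w^\dag$. As $\|x_a\|,\|y_a\|\le1$, a telescoping sum shows that $\langle\Omega_N|\tilde T^m|\Omega_N\rangle\to T^m$ for each $m$. Since $\sum_m\hat f_m^{\,2}\le1$, we may fix $N$ so that
\begin{align}\label{eq:step1}
\Bigl\|\sum_m\hat f_m^{\,2}\bigl(\langle\Omega_N|\tilde T^m|\Omega_N\rangle-T^m\bigr)\Bigr\|\le\frac\eps2\,.
\end{align}

\emph{Step 2: self-adjoint coefficients.} Replace each pair $(\tilde x,\tilde y)$ by the two self-adjoint pairs
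\begin{align*}
\Bigl(\frac{\tilde x+\tilde x^\dag}{\sqrt2},\frac{\tilde y+\tilde y^\dag}{\sqrt2}\Bigr),\qquad\Bigl(\frac{\ci(\tilde x-\tilde x^\dag)}{\sqrt2},\frac{-\ci(\tilde y-\tilde y^\dag)}{\sqrt2}\Bigr),
\end{align*}
and call the resulting family $(\sx_b,\sy_b)$. Then $\sum_b\sx_b^2=\sum\tilde x\tilde x^\dag+\sum\tilde x^\dag\tilde x\le1$, because the two terms have orthogonal supports. Likewise $\sum_b\sy_b^2\le1$. After adding the pairs $((1-\sum\sx_b^2)^{1/2},0)$ and $(0,(1-\sum\sy_b^2)^{1/2})$, we have
\begin{align}\label{eq:unital}
\sum_b\sx_b^2=1,\qquad\sum_b\sy_b^2=1,\qquad\sum_b\sx_b\otimes\sy_b=\tilde T\,.
\end{align}

\emph{Step 3: random matrices.} With $S_b$ as in Lemma~\ref{lm:free}, put $X:=\sum_b\sx_b\otimes S_b$ and $Y:=\sum_b\sy_b\otimes S_b$. Let $\Phi_n:=n^{-1/2}\sum_{i\le n}|ii\rangle$. For real functions $g_1,g_2$ define the operator
\begin{align*}
\cE_n(g_1,g_2):=\mathbb{E}\,\langle\Phi_n|g_1(X)\otimes g_2(Y)|\Phi_n\rangle.
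\end{align*}
We claim that
\begin{align}\label{eq:cheb}
\cE_n(u_m,u_{m'})\longrightarrow\delta_{mm'}\,\tilde T^m\qquad(n\to\infty).
\end{align}
For a word $\beta=b_1\dots b_m$ write $S_\beta=S_{b_1}\cdots S_{b_m}$, and similarly $s_\beta$, $\sx_\beta$ and $\sy_\beta$. By Lemma~\ref{lm:free},
\begin{align*}
\mathbb{E}\,\langle\Phi_n|S_\beta\otimes S_{\beta'}|\Phi_n\rangle=\mathbb{E}\,\tfrac1n\tr(S_{\beta'}^{\mathsf{T}}S_\beta)\longrightarrow\langle s_{\beta'}e_\emptyset,s_\beta e_\emptyset\rangle.
\end{align*}
The left-hand side of~\eqref{eq:cheb} is a finite sum of such terms, with coefficients $\sx_\beta\otimes\sy_{\beta'}$ of norm at most one. So it converges uniformly, and its limit can be computed in the Fock space. There $X$ becomes $\Gamma+\Gamma^\dag$ with $\Gamma:=\sum_b\sx_b\otimes l_b$. By~\eqref{eq:unital}, $\Gamma^\dag\Gamma=1$, and $\Gamma^\dag$ annihilates every vector $v\otimes e_\emptyset$. The recursion for $u_m$ therefore gives
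\begin{align*}
u_m(\Gamma+\Gamma^\dag)(v\otimes e_\emptyset)=\Gamma^m(v\otimes e_\emptyset)=\sum_{|\beta|=m}\sx_\beta v\otimes e_\beta\,.
\end{align*}
The same holds for $Y$. Pairing the Fock components yields $\delta_{mm'}\sum_{|\beta|=m}\sx_\beta\otimes\sy_\beta$, which is~\eqref{eq:cheb}. In particular, $\cE_n(q,1)$ and $\cE_n(1,q)$ converge to $\int q\,\di\mu$ for every polynomial $q$.

\emph{Step 4: from polynomials to $f$.} Given $\gamma>0$, let $g:=\sum_{m\le M}\hat f_mu_m$ with $M$ so large that $\int(f-g)^2\di\mu<\gamma^2$. There is a polynomial $q\ge(f-g)^2$ on $\bR$ with $\int q\,\di\mu<\gamma^2$. To find it, apply the Weierstrass theorem to a close continuous majorant on $[-3,3]$, and add $(2s/5)^{2j}$ with $j$ large. The Cauchy--Schwarz inequality gives
\begin{align*}
\|\cE_n(g_1,g_2)\|^2\le\|\cE_n(g_1^2,1)\|\,\|\cE_n(1,g_2^2)\|.
\end{align*}
Apply this to both terms of $\cE_n(f,f)-\cE_n(g,g)=\cE_n(f-g,f)+\cE_n(g,f-g)$. With $|f|\le1$, $\int g^2\di\mu\le1$ and~\eqref{eq:cheb}, we obtain for large $n$
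\begin{align*}
\Bigl\|\cE_n(f,f)-\sum_m\hat f_m^{\,2}\,\tilde T^m\Bigr\|\le3\gamma+\gamma^2.
\end{align*}
Fix $\gamma$ and $n$ so that this is at most $\eps/2$.

Finally, the matrices $(S_b)$ are uniformly distributed on a finite set $G$. Put
\begin{gather*}
\Omega:=\Omega_N\otimes\Phi_n\otimes|G|^{-1/2}\sum_{\tau\in G}|\tau\tau\rangle,\\
V:=\sum_{\tau\in G}f(X_\tau)\otimes|\tau\rangle\langle\tau|,\qquad W:=\sum_{\tau\in G}f(Y_\tau)\otimes|\tau\rangle\langle\tau|.
\end{gather*}
Then $\langle\Omega|V\otimes W|\Omega\rangle=\langle\Omega_N|\cE_n(f,f)|\Omega_N\rangle$, and~\eqref{eq:round} follows from~\eqref{eq:step1}.\qed

\medskip
Let $\xi\in R\otimes\cX_0\otimes\cY_0$ and $\psi\in R\otimes\cX_1\otimes\cY_1$ be unit vectors, where $R$ is arbitrary. An odd polynomial $q$ in $T$ exchanges these two subspaces. Therefore
\begin{align}\label{eq:odd}
\re\langle\psi|q(T)|\xi\rangle=\langle\zeta|q(T)|\zeta\rangle,\qquad\zeta:=(\psi+\xi)/\sqrt2\,.
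\end{align}

\begin{corollary}\label{cor:sign}
For $\delta\in(0,1]$ there are $\Omega$ and a self-adjoint unitary $V$, depending only on $x,\nu_0,\nu_1$ and $\delta$, with the following property. For every partner there is a unitary $W$ such that $\re\langle\psi|w|\xi\rangle\ge1-\delta$ implies
\begin{align}
\re\langle\psi\otimes\Omega|V\otimes W|\xi\otimes\Omega\rangle\ge1-8\delta\log(e/\delta).
\end{align}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:round} with $\eps=\delta$ and with $f$ the sign function, $f(0):=1$. Then $\sum_m\hat f_m^{\,2}=1$, the even coefficients vanish, and for odd $m$
\begin{align*}
|\hat f_m|=\frac4\pi\Bigl|\int_0^{\pi/2}\sin((m+1)\vartheta)\sin\vartheta\,\di\vartheta\Bigr|=\frac2\pi\Bigl(\frac1m+\frac1{m+2}\Bigr)\le\frac4{\pi m}\,.
\end{align*}
Since $1-s^m\le\min\{2,m(1-s)\}$ on $[-1,1]$, equation~\eqref{eq:odd} gives $1-\re\langle\psi|T^m|\xi\rangle\le\min\{2,m\delta\}$ for odd $m$. The total loss is at most
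\begin{align*}
\delta+\frac{16}{\pi^2}\sum_{m\ge1}\frac{\min\{2,m\delta\}}{m^2}\le\delta+\frac{16}{\pi^2}\,\delta\bigl(3+\log(2/\delta)\bigr)\le8\delta\log(e/\delta).&\qedhere
\end{align*}
\end{proof}

\section{Reversible recovery}\label{sec:rec}

Let $\cN$ be a channel from $\cH$ to $\cK$ and let $\sigma\ge0$ be an operator on $\cH$. For any system $R$ and any state $\rho$ on $R\otimes\cH$ supported in $R\otimes\supp\sigma$, the entropy loss is
\begin{align}
\Delta(\rho):=D(\rho\,\|\,1_R\otimes\sigma)-D\bigl(\cN(\rho)\,\|\,1_R\otimes\cN(\sigma)\bigr).
\end{align}
Here $\cN$ acts trivially on $R$. We regard $\cH$ and $\cK$ as subspaces of $\cH\oplus\cK$.

\begin{theorem}\label{th:main}
There is an absolute constant $c_0$ such that the following holds. For all $\cN$, $\sigma$ and $\eta\in(0,e^{-e}]$, there are a state $\omega$ on a finite-dimensional space $E$ and a self-adjoint unitary $U$ on $(\cH\oplus\cK)\otimes E$ such that
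\begin{align}
P\Bigl(U\bigl(\cN(\rho)\otimes\omega\bigr)U^\dag,\ \rho\otimes\omega\Bigr)\le c_0\,r(\eta)
\end{align}
for every $R$ and every $\rho$ with $\Delta(\rho)\le\eta$.
\end{theorem}

The same $U$ thus undoes the channel and, applied to $\rho\otimes\omega$, simulates it. This is a stable form of ($\star$). We give no bound on $\dim E$.

\begin{corollary}\label{cor:markov}
For every $\rho_{BC}$ and $\eta\in(0,e^{-e}]$ there are a state $\omega_E$ and a unitary $U$ on $BCE$ such that every extension $\rho_{ABC}$ with $I(A:C|B)\le\eta$ satisfies
\begin{align*}
P\Bigl(U\bigl(\rho_{AB}\otimes|0\rangle\langle0|_C\otimes\omega_E\bigr)U^\dag,\ \rho_{ABC}\otimes\omega_E\Bigr)\le c_0\,r(\eta).
\end{align*}
\end{corollary}

\begin{proof}
Take $\cN=\tr_C$, $\sigma=\rho_{BC}$ and $R=A$, so that $\Delta=I(A:C|B)$. Embed $\cK=B$ as $B\otimes|0\rangle_C\otimes|0\rangle$ and $\cH=BC$ as $BC\otimes|1\rangle$ in $BC\otimes\bC^2$. Extend the unitary of Theorem~\ref{th:main} by the identity and follow it by a flip of the extra qubit. Include this qubit in $E$.
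\end{proof}

Read backwards, the corollary says that a unitary on $BCE$ brings an approximate Markov chain close to an exact one, in which $C$ is blank and $\rho_{AB}$ is intact.

The proof of Theorem~\ref{th:main} rests on two lemmas. Let $K_\ell$ be Kraus operators of $\cN$, and let $J:=\sum_\ell K_\ell\otimes|\ell\rangle_C$. Let $\psi\in R\otimes\cH\otimes D$ purify $\rho$. Then $\xi:=J\psi\in R\otimes\cK\otimes CD$ purifies $\cN(\rho)$. Using the marginals $\psi_D$ and $\xi_{CD}$, define
\begin{align}\label{eq:family}
x_\ell(z):=\sigma^{z/2}K_\ell^\dag\,\cN(\sigma)^{-z/2},\qquad y_\ell(z):=\psi_D^{-z/2}\,\langle\ell|_C\;\xi_{CD}^{z/2}\,,
\end{align}
and $w(z):=\sum_\ell x_\ell(z)\otimes y_\ell(z)$. These functions are entire and bounded on $\Sigma$. The spaces are $\cX_0=\cK$, $\cX_1=\cH$, $\cY_0=CD$ and $\cY_1=D$. For the partial trace, $w(1)$ is a contraction of the kind studied by Lin, Kim and Hsieh~\cite{LKH}.

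\begin{lemma}\label{lm:family}
The functions~\eqref{eq:family} have the following properties.
\begin{enumerate}[(a)]
\item If $\re z=0$, then $\sum_\ell x_\ell x_\ell^\dag\le1$ and $\sum_\ell y_\ell^\dag y_\ell\le1$.
\item If $\re z=1$, then $\sum_\ell x_\ell^\dag x_\ell\le1$ and $\sum_\ell y_\ell y_\ell^\dag\le1$.
\item $\|w(z)\|\le1$ on $\Sigma$.
\item $w(0)\xi=\psi$, $w(0)^\dag\psi=\xi$ and $\langle\psi|w'(0)|\xi\rangle=-\Delta(\rho)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Imaginary powers are contractions. So (a) follows from $\sum_\ell K_\ell^\dag K_\ell=1$ and $\sum_\ell|\ell\rangle\langle\ell|=1$. Part (b) follows from $\sum_\ell K_\ell\sigma K_\ell^\dag=\cN(\sigma)$ and $\tr_C\xi_{CD}=\psi_D$. Part (c) follows from~\eqref{eq:cs} and the three-lines theorem. For (d), write
\begin{align*}
w(z)=(\sigma\otimes\psi_D^{-1})^{z/2}\,J^\dag\,\bigl(\cN(\sigma)^{-1}\otimes\xi_{CD}\bigr)^{z/2}.
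\end{align*}
The support projections that appear at $z=0$ fix $\psi$ and $\xi$. Since $S(\psi_D)=S(\rho)$ and $S(\xi_{CD})=S(\cN(\rho))$,
\begin{align*}
2\langle\psi|w'(0)|\xi\rangle=\tr\rho\log\sigma+S(\rho)-\tr\cN(\rho)\log\cN(\sigma)-S(\cN(\rho))=-\Delta(\rho).&\qedhere
\end{align*}
\end{proof}

Next we need a probability density that changes little under an imaginary shift.

\begin{lemma}\label{lm:kernel}
For every $L>0$ there is an entire function $k$, with Gaussian decay in every horizontal strip, that is a probability density on $\bR$ and satisfies
\begin{align*}
k\le112\,e^{\pi L}p_{1/2},\qquad1\le\kappa:=\int_\bR|k(t-\ci)|\,\di t\le1+\frac{11}{L^2}\,.
\end{align*}
\end{lemma}

\begin{proof}
Let $k_0(t):=L^{-1}\cos^2(\pi t/2L)$ on $[-L,L]$ and zero elsewhere. Let $k:=k_0*\phi$, where $\phi$ is the standard normal density. The first bound follows from $\phi(t)\le56e^{-\pi|t|}$ and $p_{1/2}(t)\ge\frac12e^{-\pi|t|}$. Shifting the contour gives $\int k(t-\ci)\,\di t=1$, so $\kappa\ge1$. By Taylor's formula,
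\begin{align*}
k(t-\ci)=k(t)-\ci k'(t)-\int_0^1(1-s)\,k''(t-\ci s)\,\di s\,.
\end{align*}
We have $|k-\ci k'|\le k+k'^2/2k$, and $\int k'^2/k\le\int k_0'^2/k_0=\pi^2/L^2$ by the Cauchy--Schwarz inequality. Also $\|k''(\cdot-\ci s)\|_1\le e^{s^2/2}\|k_0''\|_1\le2\pi\sqrt e/L^2$. Hence $\kappa\le1+(\pi^2/2+\pi\sqrt e)/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $k$ from Lemma~\ref{lm:kernel} with $L:=\frac1{4\pi}\log(1/\eta)$. By Cauchy's theorem,
\begin{align}\label{eq:shift}
w:=\frac1\kappa\int_\bR k(t)\,w(\ci t)\,\di t=\frac1\kappa\int_\bR k(t-\ci)\,w(1+\ci t)\,\di t\,.
\end{align}
Let $\Xi$ be the set of pairs $(\ell,z)$. Let $\nu_0$ and $\nu_1$ be the two measures in~\eqref{eq:shift}, each multiplied by counting measure in $\ell$. Lemma~\ref{lm:family}(a,b) gives~\eqref{eq:xcond} and~\eqref{eq:ycond}. A linear functional of $x_\ell(z)$ that vanishes almost everywhere on either line vanishes identically, by analyticity. So we are in the setting of Section~\ref{sec:avg}. The data $x,\nu_0,\nu_1$ do not depend on $\rho$, and every $\rho$ supplies a partner $y$.

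By Lemma~\ref{lm:family}(c,d), the function $h(z):=1-\re\langle\psi|w(z)|\xi\rangle$ satisfies the hypotheses of Lemma~\ref{lm:julia}, with $h'(0)=\Delta(\rho)/2$. Taking $\theta=\frac12$ gives $\int k(t)h(\ci t)\,\di t\le56e^{\pi L}\eta$. Therefore
\begin{align*}
\re\langle\psi|w|\xi\rangle\ge1-\delta,\qquad\delta:=\frac{11}{L^2}+56e^{\pi L}\eta=O\Bigl(\frac1{\log^2(1/\eta)}\Bigr).
\end{align*}
If $\delta>1$, then $\eta$ is bounded away from zero and the theorem is trivial for large $c_0$. Otherwise let $U$ be the unitary $V$ of Corollary~\ref{cor:sign}, and let $\omega$ be the marginal of $\Omega$ on $E$. The vectors $(V\otimes W)(\xi\otimes\Omega)$ and $\psi\otimes\Omega$ purify $U(\cN(\rho)\otimes\omega)U^\dag$ and $\rho\otimes\omega$. Hence $P^2\le2(1-F)\le16\delta\log(e/\delta)=O(r(\eta)^2)$.
\end{proof}

\section{Optimality of the logarithmic rate}\label{sec:opt}

The following lower bound holds even if the recovery is tailored to the state and the catalyst is allowed to change.

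\begin{theorem}\label{th:lower}
There is a constant $c_1>0$ such that for every sufficiently small $\eta$ there is a state $\rho_{ABC}$ with $I(A:C|B)\le\eta$ and
\begin{align}\label{eq:lower}
P\Bigl(V(\rho_{AB}\otimes\omega_E)V^\dag,\ \rho_{ABC}\otimes\omega'_{E'}\Bigr)\ge\frac{c_1}{\log(1/\eta)}
\end{align}
for all states $\omega_E$, $\omega'_{E'}$ and all isometries $V:BE\to BCE'$.
\end{theorem}

The obstruction is the quantity $\chi_t(\alpha,\beta):=\tr\alpha^{1/2+\ci t}\beta^{1/2-\ci t}$. We abbreviate $\chi_t(A:B):=\chi_t(\rho_{AB},\rho_A\otimes\rho_B)$.

\begin{lemma}\label{lm:inv}
If the left-hand side of~\eqref{eq:lower} equals $\eps$, then for all real $t$,
\begin{align*}
|\chi_t(A:B)-\chi_t(A:BC)|\le2\sqrt2\,|1+2\ci t|\,\eps\,.
\end{align*}
\end{lemma}

\begin{proof}
The function $s\mapsto s^{1+2\ci t}$ is Lipschitz on $[0,\infty)$ with constant $|1+2\ci t|$. Expanding in the two eigenbases shows that it has the same Lipschitz constant on positive matrices in the Hilbert--Schmidt norm. With~\eqref{eq:hell} we get, for states,
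\begin{align*}
|\chi_t(\alpha,\beta)-\chi_t(\alpha',\beta')|\le\sqrt2\,|1+2\ci t|\,\bigl(P(\alpha,\alpha')+P(\beta,\beta')\bigr).
\end{align*}
Apply this to the two states in~\eqref{eq:lower} and to the products of their marginals on $A$ and $BCE'$. Both distances are at most $\eps$. It remains to note that $\chi_t$ is unchanged by applying an isometry to both arguments, or by tensoring both with the same state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Fix $n$. By the converse of Cauchy's interlacing theorem~\cite{FP}, there is a self-adjoint $G$ on $\bC^{n+1}$ with eigenvalues $e^{1+j/n}$, $0\le j\le n$, whose compression $G'$ to $\bC^n$ has eigenvalues $e^{1+(j-1/2)/n}$, $1\le j\le n$. Choose a unit vector $v$ with $v,Gv,\dots,G^{n-1}v\in\bC^n$. This is possible because it amounts to $n$ linear conditions. Then
\begin{align}\label{eq:moments}
\langle v,q(G)v\rangle=\langle v,q(G')v\rangle\qquad\text{for all polynomials $q$ of degree less than $n$.}
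\end{align}

On $B:=\bC|0\rangle\oplus\bC^{n+1}$ put
\begin{align*}
\sigma:=\frac{1\oplus G}{Z},\qquad Q:=\frac{|0\rangle\langle v|+|v\rangle\langle0|}{Z},\qquad Z:=1+\tr G\,.
\end{align*}
Let $\Pi$ project onto the last basis vector of $\bC^{n+1}$, and let $J:=(1-\Pi)\otimes|0\rangle_C+\Pi\otimes|1\rangle_C$. For small $s>0$ define
\begin{align*}
\rho^{(s)}_{ABC}:=\frac12\sum_\pm|\pm\rangle\langle\pm|_A\otimes J(\sigma\pm sQ)J^\dag.
\end{align*}
Tracing out $C$ leaves $Q$ unchanged and replaces $G$ by $G'\oplus\Pi G\Pi$.

For $\alpha\in\bC$ let $\varphi(\alpha):=\frac12\sum_\pm\tr(\sigma\pm sQ)^\alpha\sigma^{1-\alpha}$. Then $\chi_t(A:BC)=\varphi(\frac12+\ci t)$ and $I(A:BC)=\varphi'(1)$. Work in an eigenbasis of $\sigma$ that contains $|0\rangle$. The diagonal of $Q$ vanishes, and $Q_{ij}\ne0$ only if $\sigma_i\ne\sigma_j$. The second-order divided difference formula gives
\begin{align*}
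\varphi(\alpha)&=1+s^2\sum_{i,j:\,Q_{ij}\ne0}|Q_{ij}|^2\,\frac{\sigma_i^{1-\alpha}\sigma_j^\alpha-\sigma_i-\alpha(\sigma_j-\sigma_i)}{(\sigma_j-\sigma_i)^2}+O_n(s^4)\\
&=1-\frac{s^2}Z\langle v,m_\alpha(G)v\rangle+O_n(s^4),\qquad m_\alpha(\lambda):=\frac{1+\lambda-\lambda^\alpha-\lambda^{1-\alpha}}{(\lambda-1)^2}\,.
\end{align*}
The error is locally uniform in $\alpha$, so we may differentiate at $\alpha=1$:
\begin{align*}
I(A:BC)=\frac{s^2}Z\langle v,b(G)v\rangle+O_n(s^4),\qquad b(\lambda):=\frac{\log\lambda}{\lambda-1}\,.
\end{align*}
The same formulas hold for $A:B$ with $G'$ in place of $G$.

Now let $\rho$ be the $M$th tensor power of $\rho^{(s)}$, with $s^2=Z/M$, and let $M\to\infty$. Mutual information is additive, so
\begin{align*}
I(A:C|B)\longrightarrow\langle v,b(G)v\rangle-\langle v,b(G')v\rangle.
\end{align*}
The function $b$ is analytic in the right half-plane, and the half-length of $[e,e^2]$ is less than half of its midpoint. Its Taylor polynomial of degree $n-1$ at the midpoint therefore has error $O(2^{-n})$ on this interval. By~\eqref{eq:moments}, the limit is $O(2^{-n})$.

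Take $t:=2\pi n$ and $\alpha:=\frac12+\ci t$. Then $\cos(t\log\lambda)$ equals $1$ on the spectrum of $G$ and $-1$ on the spectrum of $G'$. Hence
\begin{align*}
m_\alpha(G)=(\sqrt G+1)^{-2}\le\tfrac17,\qquad m_\alpha(G')=(\sqrt{G'}-1)^{-2}\ge\tfrac13\,.
\end{align*}
Since $\chi_t$ is multiplicative, $\chi_t(A:BC)$ tends to a limit of at least $e^{-1/7}$, and $\chi_t(A:B)$ to a limit of at most $e^{-1/3}$. These numbers differ by more than $\frac17$.

For large $M$ we thus have $I(A:C|B)=O(2^{-n})$, while Lemma~\ref{lm:inv} forces $\eps\ge1/(14\sqrt2\,(1+4\pi n))$. Choose $n=\log_2(1/\eta)+O(1)$.
\end{proof}

\section{Application to interactive protocols}\label{sec:app}

Two parties hold $\cX_0$ and $\cY_0$ of a pure state $\xi\in R\otimes\cX_0\otimes\cY_0$, where $R$ is inaccessible. A \emph{protocol} consists of local isometries and of transfers of registers $C_1,C_2,\dots$ in either direction. It ends in a pure state $\psi\in R\otimes\cX_1\otimes\cY_1$. Its information cost is
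\begin{align}
I:=\sum_jI(R:C_j|B_j),
\end{align}
where $B_j$ is everything the receiver holds when $C_j$ is sent. This is twice the quantity introduced by Touchette~\cite{Tou}.

\begin{theorem}\label{th:inter}
For any protocol, with any number of messages, the parties can use shared entanglement to convert $\xi$ into a state within purified distance $\eps$ of $\psi$
\begin{enumerate}[(i)]
\item without communication and with $\eps=O(r(\eta))$, if $I\le\eta\le e^{-e}$;
\item by exchanging $2^{O(1+I/\eps^2)}\log(2/\eps)$ qubits, for any $\eps\in(0,1)$.
\end{enumerate}
\end{theorem}

Both parts start from the same integral average. For the $j$th message, use the functions~\eqref{eq:family} with $\cN=\tr_{C_j}$ and with $\sigma$ the current marginal on $B_jC_j$. The receiver is assigned $x_\ell(z)$ and the sender $y_\ell(z)$. The entropy loss is $I(R:C_j|B_j)$. Use the variable $z_1$ for messages to the first party and $z_2$ for messages to the second. Composing these operators with the local isometries gives
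\begin{align*}
w(z_1,z_2)=\sum_{\ell}x_\ell(z_1,z_2)\otimes y_\ell(z_1,z_2),
\end{align*}
where $\ell$ is now a multi-index and $x_\ell$ collects all factors of the first party.

The inequalities in Lemma~\ref{lm:family}(a,b) pass to products. Consequently,
\begin{align*}
\textstyle\sum_\ell x_\ell x_\ell^\dag\le1,\quad\sum_\ell y_\ell^\dag y_\ell\le1&\qquad\text{if }(\re z_1,\re z_2)=(0,1),\\
\textstyle\sum_\ell x_\ell^\dag x_\ell\le1,\quad\sum_\ell y_\ell y_\ell^\dag\le1&\qquad\text{if }(\re z_1,\re z_2)=(1,0).
\end{align*}
By Lemma~\ref{lm:family}(c), $\|w(z_1,z_2)\|\le1$ on $\Sigma^2$, so $h:=1-\re\langle\psi|w(z_1,z_2)|\xi\rangle$ is non-negative. By Lemma~\ref{lm:family}(d) and the product rule, $h(z,z)$ vanishes at $0$ with derivative $I/2$. Apply~\eqref{eq:poisson} in each variable and Lemma~\ref{lm:julia} on the diagonal. For $\theta\le\frac12$ this gives
\begin{align*}
\iint p_\theta(t_1)p_\theta(t_2)\,h(\ci t_1,\ci t_2)\,\di t_1\di t_2\le h(\theta,\theta)\le\theta I\,.
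\end{align*}

Let $k$ be an entire function with Gaussian decay in horizontal strips that is a probability density on $\bR$. Suppose that $k\le Kp_\theta$, and put $\kappa:=\int|k(t-\ci)|\,\di t$. Then $\bar w:=\iint k(t_1)k(t_2)\,w(\ci t_1,\ci t_2)\,\di t_1\di t_2$ satisfies
\begin{align}\label{eq:wbar}
\|\bar w\|\le1,\qquad\re\langle\psi|\bar w|\xi\rangle\ge1-K^2\theta I\,.
\end{align}
Shifting the contour in $t_2$, or in $t_1$, gives two representations of $\bar w/\kappa$. They satisfy the hypotheses of Section~\ref{sec:avg}, exactly as in the proof of Theorem~\ref{th:main}.

\begin{proof}[Proof of (i)]
Take $k$ from Lemma~\ref{lm:kernel} with $L=\frac1{4\pi}\log(1/\eta)$, and $\theta=\frac12$. Then $K^2\theta I=O(\sqrt\eta)$ and $\kappa-1=O(L^{-2})$. Apply Corollary~\ref{cor:sign} to $\bar w/\kappa$.
\end{proof}

\begin{proof}[Proof of (ii)]
For $L\ge2$, take $\theta=1/L$ and
\begin{align*}
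k(t):=\frac1Z\,\frac{1-\cos Lt}{t^2}\,e^{-t^2},
\end{align*}
where $Z$ normalizes the integral. The interval $|t|\le1/L$ shows that $1/Z=O(1/L)$. Hence $\kappa=O(e^L)$, and $k(t)=O(\theta e^{-t^2}/(t^2+\theta^2))$. From $\sinh^2(\pi t/2)\le(\pi t/2)^2e^{t^2}$ we get
\begin{align*}
p_\theta(t)=\frac{\sin\pi\theta}{4\bigl(\sinh^2(\pi t/2)+\sin^2(\pi\theta/2)\bigr)}\ge\frac2{\pi^2}\,\frac{\theta e^{-t^2}}{t^2+\theta^2}\,.
\end{align*}
Thus $K=O(1)$. By~\eqref{eq:wbar}, some $L=O(1+I/\eps^2)$ gives $\re\langle\psi|\bar w|\xi\rangle\ge1-\eps^2/32$.

Choose an odd $n=O(\kappa)$ such that $s:=\sin(\pi/2n)\le1/(4\kappa)$. Apply Theorem~\ref{th:round} to $\bar w/\kappa$, with $f(\lambda)=\sqrt{s\kappa}\,\lambda$ on $[-2,2]$ and $f=0$ elsewhere. Dilate $V$ and $W$ to self-adjoint unitaries, using one more qubit each, and include these qubits in $\Omega$. Then $H:=\langle\Omega|V\otimes W|\Omega\rangle$ is as close as we like to $s\bar T$, where $\bar T:=\bar w+\bar w^\dag$.

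We now use amplitude amplification in the form of~\cite{LC}. Let $\mathsf{R}:=2|\Omega\rangle\langle\Omega|-1$ and $\mathsf{A}:=\mathsf{R}(V\otimes W)$. Then $(\mathsf{A}+\mathsf{A}^{-1})(v\otimes\Omega)=2Hv\otimes\Omega$ for every $v$, and $\mathsf{A}^{-1}=\mathsf{RAR}$. It follows that $\langle\Omega|\mathsf{A}^n|\Omega\rangle=\cos(n\arccos H)$. Up to a global sign, this is as close as we like to $q(\bar T)$, where
\begin{align*}
q(\lambda):=\sin\bigl(n\arcsin(s\lambda)\bigr).
\end{align*}
This is an odd polynomial with $q(1)=1$ and $|q'|\le n\tan(\pi/2n)\le2$ on $[-1,1]$. By~\eqref{eq:odd}, $\re\langle\psi|q(\bar T)|\xi\rangle\ge1-\eps^2/16$. So we can arrange that $\mathsf{A}^n(\xi\otimes\Omega)$ is within purified distance $\eps/2$ of $\psi\otimes\Omega$.

Only the $n$ reflections $\mathsf{R}$ are non-local. We implement them by the method of Harrow and Leung~\cite{HL}. The parties share $M-1$ further copies of $\Omega$. One of them prepares a control register in the uniform superposition $\upsilon\in\bC^M$. Both shift their $M$ registers cyclically, controlled on it. The first party applies $2|\upsilon\rangle\langle\upsilon|-1$, and the shifts are undone. This takes four transmissions of the control register. It acts as the identity on $\Omega$. On a vector orthogonal to $\Omega$ the $M$ shifted states are orthogonal, so it acts as $-1$ up to an error $2/\sqrt M$ in norm.

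With $M=\lceil16n^2/\eps^2\rceil$ the total error of the reflections is at most $\eps/2$. The communication is $O(n\log(n/\eps))=2^{O(1+I/\eps^2)}\log(2/\eps)$.
\end{proof}

Two questions remain. One is whether the factor $\sqrt{\log\log(1/\eta)}$ in Theorem~\ref{th:main} is necessary; in our proof it comes from the decay $\hat f_m^{\,2}\asymp m^{-2}$ for the sign function. The other is how large the catalyst has to be.

\end{document}
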